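\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\bt}{\hat{\boldsymbol{\tau}}}
\newcommand{\bE}{\boldsymbol{\mathcal E}}

\begin{document}

\title{Flux Flow Hall Effect in Dirty Superconductors at Arbitrary Temperature and Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The flux flow Hall conductivity of a dirty $s$-wave superconductor is derived microscopically throughout the mixed state, with all terms of first order in the particle-hole asymmetry. The vortex charge term $-\delta n\,ec/B$ is accompanied by a Fermi surface term of the same order in $\Delta/E_F$, which survives at $\Delta\tau\to0$. The sign of the sum is set by four parameters that do not depend on $\tau$. Along the whole $H_{c2}(T)$ line the result takes a closed form. Coulomb screening does affect the Hall effect: at $T=0$, low fields and weak coupling it reduces the vortex charge term by a finite factor.
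\end{abstract}

\maketitle

Many superconductors, conventional ones as well as the cuprates, show a Hall voltage in the mixed state whose sign is opposite to that in the normal state \cite{Hagen}. Feigel'man, Geshkenbein, Larkin and Vinokur (FGLV) \cite{FGLV} traced this to the excess density $\delta n$ that the vortex core would have without screening. From a topological term in the action and a model of a normal core they obtained the contribution $-\delta n\,ec/B$ to $\sigma_{xy}$. They concluded that screening leaves it unchanged, and that the conventional contribution is smaller by a factor $(\Delta\tau)^2$ in the dirty case. This picture is still used to analyze experiments \cite{Zhao}.

Microscopic theory has covered parts of the problem. The dynamics of discrete core levels was treated in Refs.~\cite{Otterlo,KL}, and clean superconductors near $H_{c2}$ in Ref.~\cite{HV}. For dirty superconductors there are results near $H_{c2}$ \cite{Ebisawa}, with paramagnetic impurities \cite{LO}, in the time dependent Ginzburg-Landau (TDGL) theory \cite{TDGL,AHL}, and for fluctuations above the transition \cite{FET,MTF}. Generalized quasiclassical equations have been solved numerically for a single vortex \cite{AK}. To our knowledge, no formula valid throughout the mixed state of a dirty superconductor has been given.

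Here we derive such a formula, Eq.~(\ref{main}) below. It contains the FGLV term and shows what has to be added to it. We consider an isotropic band $\xi(p)$ in two or three dimensions, mean field $s$-wave pairing, and point impurities in the Born approximation. The relative corrections are of order $T_c\tau$ and $1/E_F\tau$. We assume a stable, unpinned vortex lattice, a uniform field ($B\gg H_{c1}$, or a thin film), and an inelastic rate small compared with $eBD$, where $D$ is the diffusion coefficient. We put $\hbar=c=k_B=1$ and take $eB>0$. The density of states per spin is $\nu$, and a prime means $d/d\mu$. The normal conductivities are
\begin{equation}
\sigma_n=2e^2\nu D,\qquad \sigma^n_{xy}=2e^3\eta B,\qquad
\eta=\tfrac12\nu\tau^2\,\overline{\xi_{xx}v_y^2+\xi_{yy}v_x^2-2\xi_{xy}v_xv_y},
\end{equation}
where $v_i$ and $\xi_{ij}$ are derivatives of $\xi$, and the line denotes the Fermi surface average.

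We first need the action. A dirty superconductor is described by a matrix $Q$ in Nambu and Matsubara space, with $Q^2=1$ \cite{FLS}. Let $\hat h=\omega\hat\tau_3+\hat\Delta+ie\phi$, $P_i=\nabla_iQ=\partial_iQ-ie[A_i\hat\tau_3,Q]$ and $P^2=P_iP_i$. The usual Lagrangian and its saddle point (Usadel) equation are
\begin{equation}
L_0=\pi\nu\tr\left(\tfrac14DP^2-\hat hQ\right),\qquad D\nabla_i(QP_i)=[\hat h,Q].
\label{L0}
\end{equation}
This Lagrangian is even under the particle-hole transformation $(\hat h,Q)\to(-\hat h,-Q)$, which amounts to reversing the sign of $e$. Even terms therefore give no Hall effect. The leading odd terms are
\begin{equation}
L_1=-\frac{i\pi\nu'}{2}\tr Q\hat h^2+\frac{i\pi(\nu D)'}{4}\tr\hat hP^2
-\frac{\pi\eta}{4}\tr QF[P_x,P_y]+\frac{i\pi C}{16}\tr Q(P^2)^2,
\label{L1}
\end{equation}
where $F=eB\hat\tau_3$ and
\begin{equation}
C=D(\nu D)'+\tfrac12D^2\nu'-2\eta .
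\label{C}
\end{equation}
In a vortex core $D\nabla^2\sim\Delta$, so the four-gradient term is as large as the others.

To derive Eq.~(\ref{L1}), note that the action is a single trace, invariant under local rotations of all matrices, with $eA_i\hat\tau_3$ as the gauge field and $F$ as its field strength. Count $\hat h$ and $F$ as two gradients each, and split every factor into parts commuting and anticommuting with $Q$. A nonzero trace needs an even number of anticommuting factors, and $\tr QX_\perp Y_\perp=-\tr QY_\perp X_\perp$. With rotation and reflection symmetry and integration by parts, six odd invariants of fourth order remain. Four of them appear in Eq.~(\ref{L1}). The fifth, $\tr\hat h\nabla_i(QP_i)$, vanishes on solutions of Eq.~(\ref{L0}). The sixth is $\tr QF^2$. Its coefficient is set by the $\mu$ derivative of the Landau susceptibility, and is smaller than $\eta$ by $(E_F\tau)^{-2}$.

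The third coefficient in Eq.~(\ref{L1}) is fixed by $\sigma_{xy}^n$, as we verify below. To find the others it suffices to take constant matrices: a gauge field $a_i$ anticommuting with $Q$, and $\hat h$ commuting with $Q$. Then
\[
P^2=4a^2,\qquad F=-\tfrac i4[P_x,P_y],\qquad \tr Q[P_x,P_y]^2=\tr Q(P^2)^2 .
\]
The self-consistent Born approximation is the stationary point of
\[
-\int_{\bf p}\tr\ln\left[i\hat h-\xi({\bf p}-{\bf a})-\Sigma\right]-\pi\nu\tau\tr\Sigma^2 .
\]
Put $\Sigma=-iQ/2\tau+i\hat h+X$, where the massive mode $X$ commutes with $Q$. Let $s=\pm1$ be the eigenvalue of $Q$, and $G_s=(is/2\tau-\xi)^{-1}$. The terms containing $X$ are
\begin{gather*}
\tr\left[X(j_sa^2-2\pi i\nu\tau\hat h)-\pi\nu\tau\left(1-\frac{is\nu'}{2\nu\tau}\right)X^2\right],\\
j_s=\int_{\bf p}v_x^2G_s^2(G_{-s}-G_s)=-2\pi is\nu\tau D-\pi[(\nu D)'+D\nu'],
\end{gather*}
where we used that $\nu\tau$ does not depend on $\mu$. The odd part of their stationary value is
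\begin{equation}
-\frac{i\pi\nu'}{2}\tr Q(\hat h+DQa^2)^2+i\pi[(\nu D)'+D\nu']\tr a^2(\hat h+DQa^2).
\label{massive}
\end{equation}
At $X=0$ the logarithm gives one more odd term of this order. It has two vertices ${\bf v\cdot a}$ and one vertex $\xi_{ij}a_ia_j/2$. Since $\int d\xi\,G_s^2G_{-s}=-2\pi is\tau^2$, it equals
\[
-i\pi\nu\tau^2\,\overline{\xi_{ij}v_kv_l}\,\tr Qa_ia_ja_ka_l=-i\pi\eta\tr Q(a^2)^2 .
\]
Adding this to Eq.~(\ref{massive}) and comparing with Eq.~(\ref{L1}) gives the remaining coefficients, including Eq.~(\ref{C}). For a two dimensional parabolic band $C=-\nu DD'$. This reproduces the four-gradient term found by Schwiete \cite{Schwiete} for the normal electron gas, also by eliminating massive modes. A Hall term of the same type as the third one has been used for the optical response of superconductors \cite{Hijano}.

The frequency sums are cut off at a scale between $T_c$ and $1/\tau$. Higher energies leave the local terms
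\begin{equation}
L_{\rm loc}=|\Delta|^2/V-\nu e^2\phi^2-\tfrac12(1/V)'\,\Delta^*(\partial_t+2e\phi)\Delta ,
\label{loc}
\end{equation}
where $t$ is imaginary time and $V$ is the effective coupling. The last coefficient follows from gauge invariance, because $e\phi$ enters as a shift of $\mu$ \cite{AHL}.

In the static lattice $Q={\bf g}\cdot\bt$ with ${\bf g}^2=1$. At $\phi=0$ we have $\hat h={\bf h}\cdot\bt$ with ${\bf h}=\bD+\omega{\bf z}$, where $\bD=({\rm Re}\,\Delta,-{\rm Im}\,\Delta,0)$. On such vectors $\nabla_i=\partial_i+2eA_i{\bf z}\times$. We write
\[
{\bf p}_i=\nabla_i{\bf g},\qquad p^2={\bf p}_i\cdot{\bf p}_i,\qquad b={\bf g}\cdot({\bf p}_x\times{\bf p}_y).
\]
Every trace in $L_1$ vanishes on a $2\times2$ configuration with traceless $\hat h$. Hence the asymmetry does not change ${\bf g}$ or $\Delta$, but it does change the density. Variation with respect to $\phi$ shows that the unscreened density is lowered by
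\begin{equation}
\delta n({\bf r})=(1/V)'\Delta^2-T\sum_\omega\rho_\omega,\qquad
\rho_\omega=2\pi\nu'({\bf h\cdot g}-|\omega|)-\frac{\pi}{2}(\nu D)'p^2 .
\label{rho}
\end{equation}
With the gap equation this becomes independent of the cutoff:
\begin{equation}
\delta n({\bf r})=-\nu\frac{T_c'}{T_c}\Delta^2+\pi T\sum_\omega\left[\tfrac12(\nu D)'p^2-\nu'(\bD\cdot{\bf g}+2\omega g_3-2|\omega|)\right].
\label{dn}
\end{equation}
Its average over the unit cell, $\delta n=\langle\delta n({\bf r})\rangle$, is the $\mu$ derivative of the difference between the superconducting and normal thermodynamic potentials. At low fields this is the $\delta n$ of FGLV. Local neutrality requires the static potential
\begin{equation}
U=e\phi=-[\delta n({\bf r})-\delta n]/2\nu .
\label{U}
\end{equation}
It is of first order in the asymmetry, so we include its coupling $-i\pi\nu\tr UQ$ in $L_1$. In a model without screening $U=0$.

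Let us now apply a uniform vector potential $\delta{\bf A}=B(u_y,-u_x)$, with ${\bf u}(t)={\bf u}e^{-i\Omega t}+\bar{\bf u}e^{i\Omega t}$. The antisymmetric part of the induced action is
\begin{equation}
\Omega\,\sigma_{xy}B^2\,\bar u\times u,\qquad \bar u\times u=\bar u_xu_y-\bar u_yu_x .
\label{def}
\end{equation}
At $\Omega=0$ the perturbation is absorbed by shifting the lattice: $\Delta$, $Q$ and $U$ change by $-u_j\delta_j$, where $\delta_j=\nabla_j$ is the covariant translation. The other modes of $\Delta$ and $\phi$ are either pure gauge or have finite stiffness. Their admixture is of order $\Omega$ and changes the action only at order $\Omega^2$. It is therefore enough to evaluate the action for rigidly shifted $\Delta$ and $U$.

For the local term, integration by parts with $[\nabla_x,\nabla_y]=2eB\,{\bf z}\times$ gives the contribution $-(e/B)(1/V)'\langle\Delta^2\rangle$ to $\sigma_{xy}$. The rest of the action is $T\sum_\omega{\cal K}(\omega+\Omega,\omega)$. Here ${\cal K}(\omega_1,\omega_2)$ is the part bilinear in $\bar{\bf u}$ and ${\bf u}$ of the stationary action for a block of two frequencies. After the usual analytic continuation, the antisymmetric part of first order in $\Omega$ is
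\begin{equation}
\frac{\Omega}{2}\,T\sum_\omega(\partial_{\omega_1}-\partial_{\omega_2}){\cal K}\Big|_{\omega_1=\omega_2=\omega}
+\frac{\Omega}{2\pi}\int\frac{d\epsilon\;{\cal K}^{RA}(\epsilon)}{4T\cosh^2(\epsilon/2T)} .
\label{split}
\end{equation}
The labels $R$ and $A$ mean $\omega=-i\epsilon\pm0$. This separation into Fermi sea and Fermi surface parts is familiar from normal metals \cite{Streda}. By stationarity, the odd part of ${\cal K}$ is $L_1$ evaluated on the solution of Eq.~(\ref{L0}).

Consider the Fermi sea first. The fields in the block are power series in three matrices acting on the frequency index,
\[
m_\omega=\frac{\Omega}{2}\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
m_j=-\begin{pmatrix}0&u_j\\ \bar u_j&0\end{pmatrix}.
\]
Their linear coefficients are the derivatives $\partial_\omega$ and $\delta_j$ of the static solution. Since $L_1$ vanishes for commuting $m$'s, its expansion begins at third order. For the same reason this order does not depend on higher corrections to $Q$ along the manifold $Q^2=1$.

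To keep track of commutators, replace each product $XY$ by $XY+dX\wedge dY$, where $dm_a\wedge dm_b$ stands for $[m_a,m_b]/2$. The constraints $Q^2=1$ and $\{Q,P_i\}=0$ then require
\[
Q\to Q-iw,\quad P_i\to P_i-ir_i,\qquad
w=\tfrac12{\bf g}\cdot(d{\bf g}\times d{\bf g}),\quad r_i={\bf g}\cdot(d{\bf g}\times d{\bf p}_i).
\]
Products of differentials are understood as exterior products. It follows that
\begin{align*}
P^2&\to p^2+i(d{\bf p}_i\times d{\bf p}_i-2r_i{\bf p}_i)\cdot\bt,\\
Q[P_x,P_y]&\to2ib+2(d{\bf p}_x\cdot d{\bf p}_y-bw)Q+2\bt\cdot({\bf g}\times d{\bf g})\wedge db .
\end{align*}
In this way $L_1$ becomes the two-form
\begin{align}
\ell={}&-2\pi\nu Uw+\pi\nu'\left[{\bf g}\cdot(d{\bf h}\times d{\bf h})-{\bf h}^2w\right]
-\frac\pi2(\nu D)'\left[{\bf h}\cdot(d{\bf p}_i\times d{\bf p}_i)-2({\bf h\cdot p}_i)r_i\right]\nonumber\\
&-\pi\eta eB\left[g_3(d{\bf p}_x\cdot d{\bf p}_y-bw)+({\bf g}\times d{\bf g})_3\wedge db\right]
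-\frac{\pi C}{8}\left[2p^2{\bf g}\cdot(d{\bf p}_i\times d{\bf p}_i)-p^4w\right].
\label{ell}
\end{align}
The trace $\tr m_am_bm_c$ is totally antisymmetric, and $\tr m_xm_ym_\omega=-\frac12\Omega\,\bar u\times u$. The cubic term of $L_1$ is thus $-\frac12\Omega\,(\bar u\times u)\,d\ell(\delta_x,\delta_y,\partial_\omega)$.

The two translations do not commute: $[\delta_x,\delta_y]=2eB\delta_\chi$, where $\delta_\chi={\bf z}\times$ rotates the global phase. On the other hand, $\delta_j$ acting on a gauge invariant density is a total derivative. Cartan's formula for $d\ell$ therefore gives
\begin{equation}
\langle d\ell(\delta_x,\delta_y,\partial_\omega)\rangle=\partial_\omega\langle\ell(\delta_x,\delta_y)\rangle-2eB\langle\ell(\delta_\chi,\partial_\omega)\rangle .
\label{cartan}
\end{equation}
On the pair $(\delta_\chi,\partial_\omega)$ the forms in Eq.~(\ref{ell}) take the values
\begin{gather*}
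w=\partial_\omega g_3,\qquad r_i=\partial_\omega p_{i3},\qquad d{\bf p}_x\cdot d{\bf p}_y=\partial_\omega(bg_3),\\
d{\bf p}_i\times d{\bf p}_i=2{\bf p}_i\partial_\omega p_{i3}-{\bf z}\,\partial_\omega p^2,\qquad d{\bf h}\times d{\bf h}=2\bD .
\end{gather*}
Substituting them we find
\begin{gather}
\ell(\delta_\chi,\partial_\omega)=\rho_\omega+\partial_\omega M,\label{ward}\\
M=-2\pi\nu Ug_3+\pi\nu'(\omega|\omega|-{\bf h}^2g_3)+\frac\pi2(\nu D)'\omega p^2-\pi\eta eB\,b+\frac{\pi C}{8}p^4g_3 .\nonumber
\end{gather}
The density $\rho_\omega$ of Eq.~(\ref{rho}) has appeared, and this is the microscopic origin of the FGLV term. For any variation $\delta$ at fixed $\omega$ and $U$, the same algebra gives $\ell(\delta_\chi,\delta)=\delta M$, and hence $d\ell(\delta,\delta_\chi,\partial_\omega)=\delta\rho_\omega$. The phase thus couples to the density at each frequency separately. This shows that the cutoff respects the gauge invariance used in Eq.~(\ref{loc}).

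What remains in Eq.~(\ref{cartan}) is the $\omega$ derivative of $\langle c\rangle=\langle\ell(\delta_x,\delta_y)-2eBM\rangle$. Applied to the closed form $w$, Eq.~(\ref{cartan}) shows that $\langle b-2eBg_3\rangle$ equals its large frequency value $-2eB\,{\rm sign}\,\omega$. We use this together with $r_i(\delta_x,\delta_y)=\partial_i(b+2eBg_3)$, and integrate the $\eta$ term by parts. The result is
\begin{align}
c={}&-(2\pi\nu U+\pi\nu'\Delta^2)(b-2eBg_3)+2\pi\nu'g_3\,{\bf z}\cdot(\nabla_x\bD\times\nabla_y\bD)\nonumber\\
&-\pi(\nu D)'\left[{\bf h}\cdot{\bf\Gamma}-({\bf h\cdot p}_i)\,\partial_i(b+2eBg_3)+eB\omega p^2\right]\nonumber\\
&-\pi\eta eB\,g_3\left(H+b^2-2eBbg_3\right)-\frac{\pi C}{8}p^2\left[4{\bf g}\cdot{\bf\Gamma}-p^2(b-2eBg_3)\right],
\label{c}
\end{align}
where ${\bf\Gamma}=\nabla_x{\bf p}_i\times\nabla_y{\bf p}_i$ and $H=\nabla_x{\bf p}_x\cdot\nabla_y{\bf p}_y-\nabla_y{\bf p}_x\cdot\nabla_x{\bf p}_y$.

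Every in-plane vector field ${\bf f}$ with the symmetry of the lattice satisfies
\begin{equation}
\langle{\bf z}\cdot(\nabla_x{\bf f}\times\nabla_y{\bf f})\rangle=-eB\langle{\bf f}^2\rangle .
\label{id}
\end{equation}
Together with $\langle U\rangle=0$, this shows that $\langle c\rangle\to0$ at $|\omega|\to\infty$. The Matsubara sum of $\partial_\omega\langle c\rangle$ then reduces to the thermal average of $\langle c^A-c^R\rangle/2\pi$, with the same weight as in Eq.~(\ref{split}).

We turn to the Fermi surface term. Here the background is $Q_0={\rm diag}(Q^R,Q^A)$, and the solution has the form $e^{-W}Q_0e^{W}$ with
\[
W_{12}=-i(f_L+f_T\hat\tau_3),\qquad W_{21}=-i(\bar f_L+\bar f_T\hat\tau_3).
\]
The functions $f_L$ and $f_T$ are proportional to the two nonequilibrium distribution functions. We remove $W$ by a rotation, which leaves $F$ unchanged. The $12$ blocks of $\hat h$, of the gauge field and of $P_i$ become, respectively,
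\begin{gather}
{\cal E}=\bE\cdot\bt,\qquad \bE=-u_j\nabla_j\bD+2f_T\,{\bf z}\times\bD,\nonumber\\
\hat{\bf a}={\bf a}_L+{\bf a}_T\hat\tau_3,\qquad{\bf a}_L=-\nabla f_L,\quad{\bf a}_T=e\,\delta{\bf A}-\nabla f_T,\\
J_i=i(Q^R\hat a_i-\hat a_iQ^A).\nonumber
\end{gather}
Tracing the $12$ block of Eq.~(\ref{L0}) with $1$ and with $\hat\tau_3$ gives
\begin{align}
D\left[\nabla\cdot({\cal D}_L{\bf a}_L+{\cal T}{\bf a}_T)+{\bf j}\cdot{\bf a}_T\right]&=i\bE\cdot({\bf g}^R-{\bf g}^A),\nonumber\\
D\left[\nabla\cdot({\cal D}_T{\bf a}_T-{\cal T}{\bf a}_L)+{\bf j}\cdot{\bf a}_L\right]&={\bf z}\cdot[\bE\times({\bf g}^R+{\bf g}^A)].
\label{kin}
\end{align}
The coefficients are
\begin{gather*}
{\cal D}_L=1-{\bf g}^R\cdot{\bf g}^A,\qquad {\cal D}_T=1+{\bf g}^R\cdot{\bf g}^A-2g_3^Rg_3^A,\\
{\cal T}=i({\bf g}^R\times{\bf g}^A)_3,\qquad j_i=i({\bf g}^R\times{\bf p}^R_i-{\bf g}^A\times{\bf p}_i^A)_3 .
\end{gather*}
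These are the ordinary kinetic equations, which also determine the longitudinal flux flow conductivity \cite{GK}. The functions $f_{L,T}$ are periodic. Barred quantities follow by ${\bf u}\to\bar{\bf u}$ and $R\leftrightarrow A$.

The rotation also generates second order terms in the diagonal blocks. They keep $\hat h$ traceless, and so drop out of Eq.~(\ref{L1}). Let $N=(g_3^R-g_3^A)/2$ be the local density of states, and let $Y=P^R_iJ_i+J_iP_i^A$ be the $12$ block of $P^2$. Using $Q^RJ_i=-J_iQ^A$ and $Q^RY=YQ^A$, we obtain the bilinear part of $L_1$:
\begin{align}
{\cal K}^{RA}={}&4\pi\nu N(f_T\bar{\bf u}-\bar f_T{\bf u})\cdot\nabla U+2\pi\nu'N\,{\bf z}\cdot(\bE\times\bar{\bE})\nonumber\\
&+\frac{i\pi(\nu D)'}{4}\tr\left(\hat h\{J_i,\bar J_i\}+{\cal E}\bar Y+\bar{\cal E}Y\right)
-\frac{\pi\eta eB}{4}\varepsilon_{ij}\tr\hat\tau_3\left(Q^RJ_i\bar J_j+Q^A\bar J_iJ_j\right)\nonumber\\
&+\frac{i\pi C}{8}\tr Q^R\left[Y\bar Y+(p_R^2-p_A^2)J_i\bar J_i\right].
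\label{K}
\end{align}
Denote by $k$ the coefficient of $\bar u\times u$ in the antisymmetric part of this form. Collecting the local term and Eqs.~(\ref{def})--(\ref{ward}), we arrive at the central result,
\begin{equation}
\sigma_{xy}=-\frac{e\,\delta n}{B}+\frac{1}{2\pi B^2}\int\frac{d\epsilon}{4T\cosh^2(\epsilon/2T)}\left\langle k+\frac{c^R-c^A}{2}\right\rangle .
\label{main}
\end{equation}
It holds at all $T$ and $B$ in the mixed state, and requires only the solutions of the particle-hole symmetric equations (\ref{L0}) and (\ref{kin}). In the normal state $J_i=2ie\,\delta A_i$ and $k=4\pi\eta e^3B^3$, so that $\sigma_{xy}=\sigma_{xy}^n$. This confirms the third coefficient in Eq.~(\ref{L1}).

One consequence needs no further calculation. Measure energies in units of $T_c$ and lengths in units of $\sqrt{D/T_c}$. Then Eqs.~(\ref{dn}), (\ref{c}) and (\ref{K}) give
\begin{equation}
\sigma_{xy}=\frac{e\nu T_c^2}{B}\left(\frac{T_c'}{T_c}\Phi_1+\frac{\nu'}{\nu}\Phi_2+\frac{\sigma_n'}{\sigma_n}\Phi_3+\zeta\,\Phi_4\right),\qquad
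\zeta=\frac{\eta}{\nu D^2}=\frac{\sigma_{xy}^n}{\sigma_n\,eBD}.
\label{scal}
\end{equation}
For a given lattice geometry the $\Phi_i$ are universal functions of $T/T_c$ and $B/H_{c2}(0)$. None of the four coefficients depends on $\tau$. In these reduced variables, the lines on which the Hall effect changes sign are therefore independent of disorder in the dirty limit. In particular, the conventional contribution does not disappear as $(\Delta\tau)^2$. That estimate rests on the level spacing $\Delta^2/E_F$ of a clean core.

Equation (\ref{main}) also settles the role of screening. Consider weak coupling, where $T_c'/T_c$ dominates the other three coefficients. Then $\delta n({\bf r})=-\nu(T_c'/T_c)\Delta^2$, and only the terms containing $U$ survive in $c$ and $k$. Without screening, the FGLV term is thus the complete answer at all $T$ and $B$, provided $\delta n$ is understood as the cell average. With screening this is no longer true.

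To see the difference explicitly, take $T=0$ and $B\ll H_{c2}$. Near a vortex, in polar coordinates $(r,\varphi)$,
\[
{\bf g}^{R,A}=(\sin\theta\cos\varphi,\,-\sin\theta\sin\varphi,\,\pm\cos\theta),
\]
where $\theta(r)$ goes from $0$ to $\pi/2$ and $N=\cos\theta$. Equations (\ref{kin}) give $f_L=0$ and $f_T=-\frac12y(r)\,{\bf u}\cdot\nabla\varphi$, where
\begin{equation}
D\left(\partial_r^2y-r^{-1}\partial_ry\right)=2|\Delta|\sin\theta\,(y-1),\qquad y(0)=0,\quad y(\infty)=1 .
\end{equation}
By the maximum principle $0<y<1$. Here $c^R=-c^A=-2\pi\nu U\partial_rN/r$ and $k=-2\pi\nu Ny\,\partial_rU/r$. The vortex density is $eB/\pi$, and $U(\infty)=0$. After an integration by parts, the second term of Eq.~(\ref{main}) becomes $-(2\nu e/B)\int dr\,[1-N(1-y)]\,\partial_rU$. Therefore
\begin{equation}
\sigma_{xy}=-\beta\,\frac{e\,\delta n}{B},\qquad
\beta=\frac{1}{\Delta_\infty^2}\int_0^\infty dr\;N(1-y)\,\partial_r\Delta^2 .
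\label{beta}
\end{equation}
For the usual profile, in which $|\Delta|$ increases with $r$, we have $0<\beta<1$. The problem has no parameters left, so $\beta$ is a pure number. Screening thus reduces the vortex charge term by a finite factor, while keeping its sign.

The reason is that the moving potential $U$ couples to the nonequilibrium charge of the core quasiparticles. This coupling is absent from the action used in Refs.~\cite{FGLV,Otterlo}. A factor analogous to $\beta$ is known in TDGL theory \cite{TDGL}, which applies only to gapless superconductors near $T_c$. The effect differs from the transport of charge by the vortex \cite{KF,AA}, whose contribution lacks the factor $1/B$.

Near $H_{c2}(T)$ all terms can be evaluated at any temperature. Let $\alpha=eBD$, $\gamma_{R,A}=(\alpha\mp i\epsilon)^{-1}$ and $\Delta\ll\alpha$. Then
\[
{\bf g}^{R,A}=\gamma_{R,A}\bD\pm\left(1-\tfrac12\gamma_{R,A}^2\Delta^2\right){\bf z}.
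\]
The order parameter lies in the lowest Landau level, so $\langle\nabla_i\bD\cdot\nabla_j\bD\rangle=eB\langle\Delta^2\rangle\delta_{ij}$. To order $\Delta^2$ we have $\langle c\rangle=0$. This follows from Eq.~(\ref{id}) applied to $\bD$ and ${\bf p}_i$, and from $\langle g_3H\rangle=2eB\langle b\rangle$, obtained by integrating by parts.

The functions $f_{L,T}$ are of order $\Delta^2$. At this order they enter Eq.~(\ref{K}) only through gradients, which average to zero. We may therefore use
\[
J_i=e\,\delta A_i\left[2iN+({\bf z}\times({\bf g}^R+{\bf g}^A))\cdot\bt\right],\qquad
Y=2ie(\gamma_R+\gamma_A)\,\delta A_i\nabla_i\hat\Delta .
\]
The last four terms of Eq.~(\ref{K}) then give, in the same order,
\begin{align}
\langle k\rangle={}&2\pi\nu'eB\langle\Delta^2\rangle+2\pi(\nu D)'e^2B^2(\gamma_R+\gamma_A)\langle\Delta^2\rangle\nonumber\\
&+2\pi\eta e^3B^3\left[2-(\gamma_R^2+\gamma_A^2-\gamma_R\gamma_A)\langle\Delta^2\rangle\right]
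-\pi Ce^3B^3(\gamma_R+\gamma_A)^2\langle\Delta^2\rangle .
\end{align}
The thermal averages of $\alpha\gamma_{R,A}$ and of $\alpha^2\gamma_R\gamma_A$ equal $\Psi_1$, and those of $\alpha^2\gamma^2_{R,A}$ equal $\Psi_2$, where
\[
\Psi_1=x\,\psi^{(1)}(\tfrac12+x),\qquad\Psi_2=-x^2\psi^{(2)}(\tfrac12+x),\qquad x=\alpha/2\pi T,
\]
and $\psi^{(n)}$ are the polygamma functions. Finally, we differentiate the quadratic term of the thermodynamic potential, $\nu[\ln(T/T_c)+\psi(\frac12+x)-\psi(\frac12)]\langle\Delta^2\rangle$, with respect to $\mu$. This gives $\delta n=-\nu(T_c'/T_c-\Psi_1D'/D)\langle\Delta^2\rangle$. Altogether,
\begin{gather}
\sigma_{xy}=\sigma_{xy}^n+\frac{e\nu\langle\Delta^2\rangle}{B}\,S(T),\nonumber\\
S=\frac{T_c'}{T_c}+3\Psi_1\zeta-\Psi_2\frac{\sigma_n'}{\sigma_n}+\left(1+\frac{\Psi_1-\Psi_2}{2}\right)\frac{\nu'}{\nu}.
\label{S}
\end{gather}
The first term of $S$, which is enhanced by the inverse coupling constant, is the one found long ago \cite{Ebisawa,FET}. The other terms include the energy dependence of diffusion and the four-gradient term. We have not compared them term by term with the early diagrammatic calculations. At the two ends of the $H_{c2}$ line,
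\begin{equation}
S(T_c)=\frac{d\ln(\nu T_c)}{d\mu},\qquad S(0)=\frac{d\ln H_{c2}}{d\mu}+3\zeta .
\label{ends}
\end{equation}

The first limit can be checked independently. The uniform pair susceptibility is $\chi=\int d\xi\,\nu(\xi)\tanh(\xi/2T)/(2\xi-i\Omega)$. The reactive TDGL coefficient is $2\,{\rm Re}\,\partial\chi/\partial(i\Omega)$, while $\delta n=-\Delta^2\partial\chi/\partial\mu$. The $\mu$ derivative also acts on the Fermi function, and this gives $2\,{\rm Re}\,\partial\chi/\partial(i\Omega)=\partial\chi/\partial\mu+\nu'$, in agreement with Eq.~(\ref{ends}). So even at $T_c$, the relation between the Hall anomaly and $T_c'$ \cite{AHL,FGLV} holds only to leading order in the coupling constant.

Let us finally discuss the sign. Equation (\ref{S}) can be written as $\sigma_{xy}/\sigma_{xy}^n=1+S\langle\Delta^2\rangle/2\zeta\alpha^2$. Just below $H_{c2}$, the vortex contribution therefore opposes the normal Hall effect if and only if $S\zeta<0$. If in addition $|S|\gg|\zeta|$, the total $\sigma_{xy}$ vanishes at $\langle\Delta^2\rangle=2\alpha^2|\zeta/S|$, which is within the range of the expansion.

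The criterion can change along the $H_{c2}$ line. For a two dimensional parabolic band $\zeta=\sigma_n'/\sigma_n=1/E_F$ and $\nu'=0$, so that $S=T_c'/T_c+(3\Psi_1-\Psi_2)/E_F$. If $-2<E_FT_c'/T_c<0$, the vortex contribution is anomalous near $T_c$ and has the normal sign at low temperature. FGLV attributed such a return to $\Delta\tau$ growing beyond unity. Here it occurs with $\Delta\tau\ll1$ throughout.

These results apply to amorphous and other dirty $s$-wave films, and not directly to the cuprates. In such films $\zeta$ follows from the normal Hall angle and the slope of $H_{c2}$, $\sigma_n'/\sigma_n$ from the diffusion thermopower, and $T_c'$ and $\nu'$ from gating or doping. Equation (\ref{S}) can then be tested without free parameters. Explicit values of the functions $\Phi_i$ at intermediate fields, and of the number $\beta$, require a numerical solution of Eqs.~(\ref{L0}) and (\ref{kin}), which we have not carried out.

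\begin{thebibliography}{99}
\bibitem{Hagen} S. J. Hagen {\it et al.}, Phys. Rev. B {\bf 47}, 1064 (1993).
\bibitem{FGLV} M. V. Feigel'man, V. B. Geshkenbein, A. I. Larkin, and V. M. Vinokur, JETP Lett. {\bf 62}, 834 (1995); cond-mat/9503082.
\bibitem{Zhao} S. Y. F. Zhao {\it et al.}, Phys. Rev. Lett. {\bf 122}, 247001 (2019).
\bibitem{Otterlo} A. van Otterlo, M. Feigel'man, V. Geshkenbein, and G. Blatter, Phys. Rev. Lett. {\bf 75}, 3736 (1995).
\bibitem{KL} N. B. Kopnin and A. V. Lopatin, Phys. Rev. B {\bf 51}, 15291 (1995).
\bibitem{HV} A. Houghton and I. Vekhter, Phys. Rev. B {\bf 57}, 10831 (1998).
\bibitem{Ebisawa} H. Ebisawa, J. Low Temp. Phys. {\bf 9}, 11 (1972); see also K. Maki, Phys. Rev. Lett. {\bf 23}, 1223 (1969).
\bibitem{LO} A. I. Larkin and Yu. N. Ovchinnikov, Phys. Rev. B {\bf 51}, 5965 (1995).
\bibitem{TDGL} A. T. Dorsey, Phys. Rev. B {\bf 46}, 8376 (1992); N. B. Kopnin, B. I. Ivlev, and V. A. Kalatsky, J. Low Temp. Phys. {\bf 90}, 1 (1993); Y. Kato, J. Phys. Soc. Jpn. {\bf 68}, 3798 (1999).
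\bibitem{AHL} A. G. Aronov, S. Hikami, and A. I. Larkin, Phys. Rev. B {\bf 51}, 3880 (1995).
\bibitem{FET} H. Fukuyama, H. Ebisawa, and T. Tsuzuki, Prog. Theor. Phys. {\bf 46}, 1028 (1971).
\bibitem{MTF} K. Michaeli, K. S. Tikhonov, and A. M. Finkel'stein, Phys. Rev. B {\bf 86}, 014515 (2012).
\bibitem{AK} E. Arahata and Y. Kato, arXiv:1310.0566, based on T. Kita, Phys. Rev. B {\bf 64}, 054503 (2001).
\bibitem{FLS} M. V. Feigel'man, A. I. Larkin, and M. A. Skvortsov, Phys. Rev. B {\bf 61}, 12361 (2000).
\bibitem{Schwiete} G. Schwiete, arXiv:2011.04174, Eq.~(20).
\bibitem{Hijano} A. Hijano {\it et al.}, arXiv:2306.17785.
\bibitem{Streda} P. St\v{r}eda, J. Phys. C {\bf 15}, L717 (1982).
\bibitem{GK} L. P. Gor'kov and N. B. Kopnin, Usp. Fiz. Nauk {\bf 116}, 413 (1975); A. Vargunin and M. A. Silaev, Phys. Rev. B {\bf 96}, 214507 (2017).
\bibitem{KF} D. I. Khomskii and A. Freimuth, Phys. Rev. Lett. {\bf 75}, 1384 (1995).
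\bibitem{AA} A. Auerbach and D. P. Arovas, SciPost Phys. {\bf 8}, 061 (2020).
\end{thebibliography}

\end{document}
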